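\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\HH}{\mathcal H}\newcommand{\KK}{\mathcal K}\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}\newcommand{\FF}{\mathcal F}\newcommand{\MM}{\mathcal M}
\newcommand{\VV}{\mathcal V}\newcommand{\LL}{\mathcal L}\newcommand{\Adv}{\mathcal A}
\newcommand{\CC}{\mathbb C}\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}\newcommand{\bra}[1]{\langle #1|}
\newcommand{\hl}[3]{\{#1\}\ #2\ \{#3\}}
\newcommand{\skp}{\mathbf{skip}}\newcommand{\abort}{\mathbf{abort}}
\newcommand{\call}{\mathbf{call}}\newcommand{\uncall}{\mathbf{uncall}}
\newcommand{\wh}[2]{\mathbf{while}\ #1\ \mathbf{do}\ #2\ \mathbf{od}}
\newcommand{\ift}[2]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{fi}}
\newcommand{\ifm}{\mathbf{if}\ (\Box m\cdot M=m\to S_m)\ \mathbf{fi}}
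\newcommand{\iter}{\mathsf{iter}}\newcommand{\exit}{\mathsf{exit}}
\newcommand{\cRHL}{\mathsf{cRHL}}\newcommand{\rRHL}{\mathsf{cRHL}^{\mathsf r}}
\newcommand{\qOTL}{\mathsf{qOTL}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Complete Relational Hoare Logics for Quantum Adversaries\\ from Coherent Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a relational Hoare logic for quantum programs that call an unknown adversary. Assertions never mention the adversary's code or memory, and the only rule for calls says that they preserve assertions that ignore the message register. We prove the logic sound and complete for all while-programs and all infinite-valued assertions. There is no termination hypothesis, no bound on the number of calls or on the adversary's memory, and no duality rule. The key is to couple states on a direct sum instead of a tensor product. An extension of the logic is complete for bounds on the outputs of programs that rewind the adversary. As a by-product, interactive proofs with a rewindable quantum prover capture exactly $\mathsf{PSPACE}$, whereas classical rewinding gives $\mathsf{NEXP}$.
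\end{abstract}

\section{Introduction}

A relational Hoare judgment $\hl{P}{S_1\sim S_2}{Q}$ compares the outputs of two programs on related inputs. A principal use of such judgments is in security proofs, both classical~\cite{prhl} and quantum~\cite{qrhl,easypqc}. There the programs are games that call an \emph{adversary}, and the judgment must hold whatever the adversary does. Logics meet this requirement with an adversary rule: an invariant is preserved by a call if it does not constrain the data that the adversary can change, beyond comparing the two executions. A claim about all attacks then follows from calculations about the games alone.

Completeness of quantum relational logics has so far been studied without adversaries. Barthe, Gao, Wang and Zhou~\cite{qotl} obtained the first complete logic, $\qOTL$, for almost surely terminating (AST) programs and bounded postconditions. The result was later extended to infinite dimension and unbounded assertions~\cite{inf}, still for AST programs. Both logics use a duality rule that quantifies over all solutions of a dual transport problem, and \cite{qotl} suspects that compositional rules alone cannot build every coupling. One can treat an adversary in these logics as a logical variable. The assertions of the completeness proof then contain its code and memory, and the last side condition is the security claim itself.

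This leaves a basic question. \emph{Does every statement that is true against all quantum adversaries have a proof by invariants?} For probabilistic couplings the answer is negative: a lock-step proof cannot relate sampling a secret before a call to sampling it afterwards. The quantum setting adds a further difficulty, since many security proofs \emph{rewind} the adversary by running its inverse~\cite{zk,pok,cmsz}. We show that the answer is positive for a suitable notion of coupling, and we treat rewinding as well.

\subsubsection*{Contributions}
The main contribution is a logic $\cRHL$ that is complete for programs with adversaries. Its validity is based on \emph{coherent couplings}, which are positive operators on the direct sum of the state spaces with prescribed diagonal blocks. Assertions may use ghost registers, which hold what the programs discard. Completeness rests on two facts. First, if a suitable coherent coupling exists for each input, then one channel produces them all. It follows that syntax-directed rules build every valid coupling. Second, every valid judgment about a loop of calls factors through the adversary rule. A change of coupling is needed here: with the tensor couplings of $\qOTL$, no invariant proves even the optimal bound for distinguishing two qubit states.

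The second contribution is a logic $\rRHL$ for rewinding. Copying a vector into a second summand is a linear map, so an assertion can keep a log of the quantum states before and after each call. All that can be said about an unknown unitary is that it preserves inner products among logged states. This semidefinite condition suffices for completeness when the postcondition is a sum of unary ones. The same observation determines the complexity of bounding a rewindable adversary's success probability.

\subsection*{Summary of contributions}
\begin{itemize}
\item A sound and complete logic for all programs with adversary calls (Theorems~\ref{thm:sound} and~\ref{thm:main}).
\item A sound logic for rewinding that is complete for split postconditions (Theorem~\ref{thm:rew}), and $\mathsf{PSPACE}$-completeness of the associated optimization problem (Theorem~\ref{thm:pspace}).
\item Complete proof methods for distinguishing advantage, for equivalence, and for $\qOTL$ judgments against all adversaries (Corollaries~\ref{cor:adv}--\ref{cor:qotl}).
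\item A proof that invariants for tensor couplings do not suffice (Proposition~\ref{prop:nogo}).
\end{itemize}

\section{Notation and Preliminaries}

\paragraph{States and maps.}
Hilbert spaces are finite-dimensional. We write $\Pos(\KK)$ for the positive semidefinite operators on $\KK$. States need not be normalized, and identity tensor factors are usually omitted. We often use \emph{unitary freedom}~\cite{tqi}: if vectors in $\KK\otimes\FF$ and $\KK\otimes\FF'$ have the same reduced operator on $\KK$, and $\dim\FF\le\dim\FF'$, then an isometry $\FF\to\FF'$ maps the first to the second. A \emph{dilation} of a quantum operation $\Psi$ on $\KK$ is a linear map $D:\KK\to\FF\otimes\KK$, with $\FF\ne0$, such that $\tr_\FF(D\rho D^\dagger)=\Psi(\rho)$.

\paragraph{Predicates.}
We use the infinite-valued predicates of~\cite{qotl}. A \emph{predicate} $P=X\mid A$ on $\KK$ consists of a subspace $X$, its domain, and $A\in\Pos(X)$. Its value $P[\psi]$ is $\langle\psi,A\psi\rangle$ for $\psi\in X$, and $\infty$ otherwise. For $\omega=\sum_k\psi_k\psi_k^\dagger$ put $\tr(P\omega)=\sum_kP[\psi_k]$. This is independent of the decomposition, additive in $\omega$, and lower semicontinuous. Sums and the order $\sqsubseteq$ are pointwise. We set
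\[
(D^\dagger PD)[\psi]=P[D\psi],\qquad (P\oplus P')[\psi\oplus\psi']=P[\psi]+P'[\psi'],\qquad P\otimes I_\FF=(X\otimes\FF)\mid(A\otimes I).
\]

\begin{lemma}[Push-Forward]\label{lem:push}
For a linear map $D$ and a predicate $P$, the function $D_*P[\phi]=\inf\{P[\psi]:D\psi=\phi\}$ is a predicate. There is a linear map $K$ on its domain such that $DK\phi=\phi$ and $P[K\phi]=D_*P[\phi]$.
\end{lemma}

By definition, $R\sqsubseteq D_*P$ iff $D^\dagger RD\sqsubseteq P$, and $(D'D)_*=D'_*D_*$. Push-forward commutes with tensoring by an identity.

\section{Coherent Couplings}

Let $\HH$ be the space of the program variables and let $\EE$ be an external memory. We compare $n$ executions, called \emph{threads}. A \emph{type} is a list $\Gamma=(\GG_1,\dots,\GG_n)$ of nonzero \emph{ghost spaces}. It is \emph{trivial} if each $\GG_i$ is $\CC$. Put
\[
\HH_\Gamma=\bigoplus_i(\GG_i\otimes\HH)=\Big(\bigoplus_i\GG_i\Big)\otimes\HH .
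\]

\begin{definition}[Coherent Coupling]
A \emph{coupling} of type $\Gamma$ is an operator $\rho\in\Pos(\HH_\Gamma\otimes\EE)$. Its \emph{marginal} $\rho_i\in\Pos(\HH\otimes\EE)$ is its $i$-th diagonal block with $\GG_i$ traced out. An \emph{assertion} of type $\Gamma$ is a predicate on $\HH_\Gamma$. It is \emph{split} if $\Gamma$ is trivial and it has the form $Q_1\oplus\dots\oplus Q_n$.
\end{definition}

The couplings of a given type with given marginals form a nonempty compact set, even when the marginals have different traces. For split $Q$ we have $\tr(Q\rho)=\sum_i\tr(Q_i\rho_i)$.

An assertion acts as the identity on $\EE$, yet it can compare the memories of two threads. Let $\mathsf{Eq}=\{\psi_1\oplus\psi_2:\psi_1=\psi_2\}\mid0$. Two operators on $\HH\otimes\EE$ have a coupling $\rho$ with $\tr(\mathsf{Eq}\,\rho)=0$ iff they are equal, since such couplings are exactly the matrices $\left(\begin{smallmatrix}\sigma&\sigma\\ \sigma&\sigma\end{smallmatrix}\right)$.

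A \emph{ghost channel} from $\Gamma$ to $\Gamma'$ is a channel $\Lambda$ from $\bigoplus_i\GG_i$ to $\bigoplus_i\GG'_i$ whose Kraus operators $E_k$ map each $\GG_i$ into $\GG'_i$. Equivalently, $\Lambda(\rho)=\tr_\FF(W\rho W^\dagger)$, where $W$ is a direct sum of isometries $W_i:\GG_i\to\FF\otimes\GG'_i$. Ghost channels preserve marginals and form a compact convex set. We write $\Lambda^\dagger(Q)=\sum_kE_k^\dagger QE_k$.

\begin{proposition}[Uniform Recoupling]\label{prop:unif}
Let $P,Q$ be assertions of types $\Gamma,\Gamma'$. Suppose that for every $\EE$ and every coupling $\rho$ of type $\Gamma$, some coupling $\tau$ of type $\Gamma'$ has the same marginals and satisfies $\tr(Q\tau)\le\tr(P\rho)$. Then $\Lambda^\dagger(Q)\sqsubseteq P$ for some ghost channel $\Lambda$.
\end{proposition}

\section{Quantum Programs with Adversaries}

\subsection{Syntax}
We add a call to the quantum while-language~\cite{ying}:
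\[
S::=\skp\mid\abort\mid q:=\ket0\mid\bar q:=V[\bar q]\mid\call\mid S;S\mid\ifm\mid\wh{b}{S}.
\]
The first four commands are \emph{atomic}. Measurements $M=\{M_m\}$ are projective, as in~\cite{qotl}. A guard $b$ is a measurement $\{M_0,M_1\}$, and $\ift bS$ runs $S$ on outcome $1$ and $\skp$ on outcome $0$. We identify $S;\skp$ and $\skp;S$ with $S$. A program without calls is \emph{closed}. The variables are divided into private variables and a message register, so that $\HH=\VV\otimes\MM$.

\subsection{Semantics}
An \emph{adversary} is a channel $\Adv$ on $\MM\otimes\EE$, where the memory $\EE$ has any finite dimension. The operation $\sem S_\Adv$ on $\HH\otimes\EE$ is defined as usual, with $\sem\call_\Adv=\Adv$ and $\sem\abort_\Adv=0$. For closed programs it acts trivially on $\EE$ and we drop the subscript. For $L=\wh bB$ put
\[
\iter(L)=\ift bB,\qquad\exit(L)=\ift b\abort,\qquad L^{(t)}=\iter(L)^t;\exit(L),
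\]
where the power means $t$ copies in sequence. Then $\sem{L^{(t)}}_\Adv$ accounts for the runs with at most $t$ iterations. It converges to $\sem L_\Adv$, and the difference is completely positive.

An adversary with oracle access, including superposition queries, is a loop that alternates calls with the code of the oracle. Several procedures with a common memory are modelled by a selector in $\MM$.

\subsection{Alignment}
A program is \emph{aligned} if it has the form $T;\wh{b}{\call;B}$, where $T,B$ are closed and $b$ measures private variables. Any programs $S_1,\dots,S_n$ can be aligned by the following standard construction.

Let $pc$ be a fresh private variable ranging over the nodes of their control-flow graphs, with a common final node $\mathsf{end}$. A node is \emph{internal} if it is neither a call nor $\mathsf{end}$. The closed program $\mathit{Step}$ measures $pc$, runs the atomic command or measurement at that node, and moves $pc$ to the successor. At a call node it only moves $pc$, and at $\mathsf{end}$ it does nothing. With $T=\wh{pc\text{ is internal}}{\mathit{Step}}$, put
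\[
S_i^\flat\ =\ pc:=\mathsf{entry}_i;\ T;\ \wh{pc\ne\mathsf{end}}{\call;\mathit{Step};T}.
\]
Both $S_i$ and $S_i^\flat$ denote a sum over the terminating paths of the same graph, so
\begin{equation}\label{eq:flat}
\sem{S_i^\flat}_\Adv(\rho)=\sem{S_i}_\Adv(\tr_{pc}\rho)\otimes\ket{\mathsf{end}}\bra{\mathsf{end}}.
\end{equation}

\section{A Relational Hoare Logic for Adversaries}

\subsection{Definition}
A judgment has the form $\hl P{\vec S}Q$, where $\vec S=S_1\sim\dots\sim S_n$ and $P,Q$ are assertions whose types $\Gamma,\Gamma'$ have length $n$. We write $S@i$ for the tuple with $S$ in thread $i$ and $\skp$ elsewhere, and $\vec S@J$ likewise for a set $J$ of threads. Operations on tuples are threadwise. A linear map on one thread is extended by the identity on the other summands.

\begin{definition}[Validity]
We write $\vDash\hl P{\vec S}Q$ if for every adversary $\Adv$ and every coupling $\rho$ of type $\Gamma$ there is a coupling $\tau$ of type $\Gamma'$, called a \emph{witness}, such that
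\[
\tau_i=\sem{S_i}_\Adv(\rho_i)\quad(1\le i\le n),\qquad\tr(Q\tau)\le\tr(P\rho).
\]
\end{definition}

Witnesses can be added, so it suffices to consider $\rho$ of rank one.

\begin{figure}[t]
\begin{gather*}
\text{(csq)}\ \frac{P\sqsupseteq P'\qquad\hl{P'}{\vec S}{Q'}\qquad Q'\sqsupseteq Q}{\hl P{\vec S}Q}
\qquad
\text{(seq)}\ \frac{\hl P{\vec S}R\qquad\hl R{\vec T}Q}{\hl P{\vec S;\vec T}Q}\\[2mm]
\text{(ghost)}\ \frac{\Lambda\text{ is a ghost channel}}{\hl{\Lambda^\dagger(Q)}{\skp\sim\dots\sim\skp}Q}
\qquad
\text{(atom)}\ \frac{S\text{ is atomic}}{\hl{D_S^\dagger QD_S}{S@i}Q}\\[2mm]
\text{(if)}\ \frac{\hl P{\vec T\sim S_1\sim\dots\sim S_k\sim\vec T'}Q}{\hl{\hat M^\dagger P\hat M}{\vec T\sim\ifm\sim\vec T'}Q}\\[2mm]
\text{(while)}\ \frac{t\in\mathbb N:\ \hl{R_t}{\iter(\vec L)@J}{R_{t+1}}\qquad t\in\mathbb N:\ \hl{R_t}{\exit(\vec L)@J}{A_t^\dagger QA_t}\qquad A_t\to I}{\hl{R_0}{\vec L@J}Q}\\[2mm]
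\text{(adv)}\ \frac{R\text{ is blind for }J}{\hl R{\call@J}R}
\qquad
\text{(flat)}\ \frac{\hl{P\otimes I_{pc}}{\vec S^{\,\flat}}{Q\otimes I_{pc}}}{\hl P{\vec S}Q}
\end{gather*}
\caption{Rules for $\cRHL$.}\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} lists the rules, with the following conventions.
\begin{itemize}
\item In (atom), $D_S=\sum_k\ket k\otimes E_k$ for the usual Kraus operators $E_k$ of $S$ (the single operator $0$ for $\abort$). The index $k$ joins the ghost of thread $i$.
\item In (if), one thread is split into a thread for each outcome, by $\hat M\psi=\bigoplus_mM_m\psi$. In the conclusion $Q$ is the same predicate, with these threads regarded as one. The ghost of that thread is the direct sum of their ghosts.
\item In (while), the $A_t$ are linear operators on the space of $Q$.
\item In (adv), $R$ is \emph{blind for $J$} if $R=(R'\otimes I_\MM)\oplus R''$, where $R'$ is a predicate on $\bigoplus_{i\in J}\GG_i\otimes\VV$ and $R''$ is a predicate on the remaining threads.
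\end{itemize}

As in~\cite{qotl}, judgments may be parameterized by logical variables, such as $t$ in (while). Assertions, ghost spaces and the operators in the rules may depend on them. A derivation is a finite tree, and completeness is relative to the side conditions. No side condition involves an adversary.

\subsection{Soundness and Completeness}

\begin{theorem}[Soundness]\label{thm:sound}
If $\vdash\hl P{\vec S}Q$ then $\vDash\hl P{\vec S}Q$. Moreover, the premise of \textup{(flat)} is valid iff its conclusion is.
\end{theorem}

We prove completeness first for closed programs, and then for loops of calls.

\begin{lemma}[One-Sided Preconditions]\label{lem:wp}
Let $S$ be closed and let $D:\HH\to\FF\otimes\HH$ be any dilation of $\sem S$. Then $\vdash\hl{D^\dagger QD}{S@i}Q$ for every $Q$ whose $i$-th ghost has the form $\GG_i\otimes\FF$.
\end{lemma}

\begin{lemma}[Forward Step]\label{lem:fwd}
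Let $\vec T$ be closed and let $D=\bigoplus_iD_i$, where $D_i$ dilates $\sem{T_i}$. Then $\vdash\hl P{\vec T}{D_*P}$. If $\vDash\hl P{\vec T;\vec S}Q$, then $\vDash\hl{D_*P}{\vec S}Q$.
\end{lemma}

\begin{theorem}[Completeness for Closed Programs]\label{thm:closed}
Every valid judgment about closed programs is derivable without \textup{(adv)} and \textup{(flat)}.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:fwd} reduces the judgment to a valid one in which every thread is $\skp$. By Proposition~\ref{prop:unif}, that judgment follows from (ghost) and (csq).
\end{proof}

The next lemma is the central step. It extracts an invariant from validity, one call at a time.

\begin{lemma}[Interpolation]\label{lem:int}
Let $L_i=\wh{b_i}{\call;B_i}$, where $b_i$ measures private variables, and let $G_i=\ift{b_i}{B_i}$. Write $M_1,M_0$ for the projectors of the guards, acting threadwise on $\HH_\Gamma$, and write their ranges as $\KK'\otimes\MM$ and $\KK''$. If $\vDash\hl P{\vec L}Q$, there are predicates $R'$ on $\KK'$ and $R''$ on $\KK''$ such that $R=(R'\otimes I_\MM)\oplus R''$ satisfies
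\[
R\sqsubseteq P\qquad\text{and}\qquad\vDash\hl R{\vec G;\vec L}Q .
\]
\end{lemma}

The proof separates the best cost that an adversary can force after the call from the budget that $P$ allows before it. Infinite values make the separation exact, so the lemma can be iterated indefinitely.

\begin{theorem}[Completeness]\label{thm:main}
For all programs $\vec S$ and all assertions $P,Q$,
\[
\vDash\hl P{\vec S}Q\qquad\text{implies}\qquad\vdash\hl P{\vec S}Q .
\]
The shape of the derivation depends only on $\vec S$. It uses \textup{(adv)} once, and it does not need \textup{(flat)} if the programs are aligned.
\end{theorem}
\begin{proof}
By (flat) and Theorem~\ref{thm:sound} we may assume $\vec S=\vec T;\vec L$, with $\vec L$ as in Lemma~\ref{lem:int} and $\vec T,\vec B$ closed. Lemma~\ref{lem:fwd} gives $R_0$ with $\vdash\hl P{\vec T}{R_0}$ and $\vDash\hl{R_0}{\vec L}Q$. Suppose that $\vDash\hl{R_t}{\vec L}Q$, and let $R\sqsubseteq R_t$ be given by Lemma~\ref{lem:int}. We define $R_{t+1}$ and derive the two premises of (while), with $A_t=I$.

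\emph{Iteration.} Split every thread by its guard, using $\hat M\psi=M_1\psi\oplus M_0\psi$. The assertion $\hat M_*R$ on $2n$ threads is $R$ extended by $\infty$ outside $(\KK'\otimes\MM)\oplus\KK''$. It is blind for the set $J$ of the first $n$ threads, so (adv) carries it across $\call@J$. Let $D$ be a threadwise dilation of $\vec B@J$ and put $R_{t+1}=(D\hat M)_*R$. Lemma~\ref{lem:fwd} and (seq) give
\[
\vdash\hl{\hat M_*R}{(\call;\vec B)@J}{R_{t+1}} .
\]
By (if) and (csq), $\vdash\hl{R_t}{\iter(\vec L)}{R_{t+1}}$. The map $D\hat M$ is a threadwise dilation of $\vec G$, so Lemma~\ref{lem:fwd} also gives $\vDash\hl{R_{t+1}}{\vec L}Q$.

\emph{Exit.} Let $\rho$ be any coupling. The outputs of $\exit(\vec L)$ on $\rho$ equal those of $\vec G;\vec L$ on $M_0\rho M_0$. They therefore have a witness $\tau$ with
\[
\tr(Q\tau)\le\tr(R\,M_0\rho M_0)\le\tr(R\rho)\le\tr(R_t\rho),
\]
where the middle step holds because $R$ is a direct sum. Thus $\hl{R_t}{\exit(\vec L)}Q$ is valid. It is derivable by Theorem~\ref{thm:closed}.

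Here and in Lemmas~\ref{lem:wp} and~\ref{lem:fwd}, the choice of rules depends only on the program text. Each premise therefore has one derivation with $t$ as a logical variable. We conclude by (while) and (seq).
\end{proof}

\section{Rewinding}

\subsection{Logged Assertions}
In this section an adversary is a unitary $U$ on $\MM\otimes\EE$, and the new command $\uncall$ applies $U^\dagger$. In $S^\flat$, the nodes of both commands count as call nodes, and the loop body tests $pc$ to choose between them.

A \emph{logged assertion} $P$ has two additional threads with a common ghost $\LL$. We write its argument as $(\psi,x,y)$, where $x,y\in\LL\otimes\HH$ record inputs and outputs of $U$. Ordinary assertions are \emph{log-free}, with $\LL=0$. For each $U$, Lemma~\ref{lem:push} shows that
\[
P^U[\psi]=\min_{x\in\LL\otimes\HH\otimes\EE}P[\psi,x,Ux]
\]
is a predicate on $\HH_\Gamma\otimes\EE$. Validity is defined as before, with $P^U,Q^U$ in place of $P,Q$.

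A positive operator $\omega$ on the space of $P$ is \emph{balanced} if its two diagonal log blocks satisfy $\tr_\MM\omega_{xx}=\tr_\MM\omega_{yy}$. Write $P\succeq Q$ if $\tr(P\omega)\ge\tr(Q\omega)$ for every balanced $\omega$. Here $Q$ has the same log as $P$, or is log-free and is read as ignoring $x,y$. This is a semidefinite condition in which no adversary appears. For example, it holds if some Hermitian $Z$ on $\LL\otimes\VV$ satisfies
\[
Q[\psi,x,y]+\langle y,Zy\rangle\le P[\psi,x,y]+\langle x,Zx\rangle\qquad\text{for all }\psi,x,y.
\]

A call in thread $i$ extends the log from $\LL$ to $\LL\oplus\GG_i$. Let $\psi\{u\}$ be $\psi$ with its $i$-th component replaced by $u$, and define
\begin{align*}
P^{+}[\psi,x\oplus u,y\oplus v]&=P[\psi\{u\},x,y]\quad\text{if }v=\psi_i,\text{ and }\infty\text{ otherwise},\\
P^{-}[\psi,x\oplus u,y\oplus v]&=P[\psi\{v\},x,y]\quad\text{if }u=\psi_i,\text{ and }\infty\text{ otherwise}.
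\end{align*}
The logic $\rRHL$ replaces (adv) by the axioms
\[
\hl P{\call@i}{P^+},\qquad\hl P{\uncall@i}{P^-},
\]
and uses $\succeq$ in (csq). The other rules leave the log untouched: their linear maps are the identity on it, and the isometries of a ghost channel are $g\mapsto\ket0\otimes g$ on it. Rule (flat) is applied to log-free judgments only.

\begin{theorem}[Soundness and Completeness for Rewinding]\label{thm:rew}
The logic $\rRHL$ is sound. It derives every valid judgment $\hl P{\vec S}Q$ in which $P$ is log-free and $Q$ is split. The programs may contain loops, calls and uncalls, and need not terminate.
\end{theorem}

\subsection{The Complexity of Rewinding}
Consider loop-free programs on qubits with Hadamard, phase and Toffoli gates, standard-basis measurements, $\call$ and $\uncall$. Let $\val(S)$ be the supremum, over all $U$ and all initial memories, of the probability that $S$ outputs $1$ in a designated qubit when started on $\ket{0\cdots0}$.

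\begin{theorem}\label{thm:pspace}
Given $S$, rationals $0\le v_0<v_1\le1$, and $\lceil1/(v_1-v_0)\rceil$ in unary, it is $\mathsf{PSPACE}$-complete to distinguish $\val(S)\ge v_1$ from $\val(S)\le v_0$.
\end{theorem}

Thus a verifier who may rewind a quantum prover recognizes no more languages than one who may not. The classical situation is different. Suppose that $U$ permutes basis states and the memory starts in a basis state. Calling, copying the answer and uncalling then turns the adversary into a fixed oracle, and the problem is $\mathsf{NEXP}$-hard~\cite{bfl}.

\section{Applications}

\subsection{Advantage and Equivalence}
Start $S_1,S_2$ on $\ket0\in\HH$ with the same adversary and the same initial memory. For an event $0\sqsubseteq\Pi\sqsubseteq I$, let $p_i$ be the probability that $S_i$ terminates and $\Pi$ occurs. Let $d_2$ be the probability that $S_2$ diverges.

\begin{corollary}[Advantage]\label{cor:adv}
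Let $\kappa,\delta\ge0$. The bound $p_1\le\kappa(p_2+d_2)+\delta$ holds for all adversaries and initial memories iff
\[
\vdash\hl{\CC(\ket0\oplus\ket0)\mid\tfrac{\kappa+\delta}2I}{S_1\sim S_2}{\Pi\oplus\kappa(I-\Pi)} .
\]
The same holds in $\rRHL$ for programs that rewind.
\end{corollary}
\begin{proof}
Up to scaling, the pure inputs of finite cost are $(\ket0\oplus\ket0)\otimes e$ with $\|e\|=1$. Their cost is $\kappa+\delta$. Every coupling of the outputs has cost $p_1+\kappa(1-d_2-p_2)$. Apply soundness and completeness.
\end{proof}

This covers distinguishing advantage ($\kappa=1$), winning probability ($\kappa=0$) and privacy bounds ($\kappa=e^\varepsilon$). Programs with rewinding express the probability analysis of black-box extractors and simulators.

\begin{corollary}[Equivalence]\label{cor:eq}
In $\cRHL$, $\vdash\hl{\mathsf{Eq}}{S_1\sim S_2}{\mathsf{Eq}}$ iff $\sem{S_1}_\Adv=\sem{S_2}_\Adv$ for every $\Adv$.
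\end{corollary}
\begin{proof}
By the description of $\mathsf{Eq}$, validity says that equal inputs give equal outputs.
\end{proof}

For instance, let $T$ be a closed program on private variables, with dilation $D$. The blind assertion $\{\psi_1=D\psi_2\}\mid0$ proves $T;\call$ equivalent to $\call;T$. Eager and lazy sampling are thus related without code motion.

For a quantitative example, let $\VV$ hold a secret $s\le N$ in the uniform superposition $u$. Let $\Pi=\sum_s\ket s\bra s_\VV\otimes\ket s\bra s_\MM$. Between calls, thread 1 applies the oracle $O=I-2\Pi$ and thread 2 does nothing. For $q$ queries, take the blind assertions
\[
R_t[\psi]=\tfrac1t\|\psi_1-\psi_2\|^2+\tfrac{4(q-t)}N\|\psi_2\|^2\qquad\text{on the domain }\psi_2\in u\otimes\MM,
\]
where at $t=0$ the first term means $\mathsf{Eq}$. On this domain $\|O\psi_1-\psi_2\|\le\|\psi_1-\psi_2\|+2\|\psi_2\|/\sqrt N$. Since $(a+b)^2/(t+1)\le a^2/t+b^2$, a query leads from $R_t$ to $R_{t+1}$. Purifying the final witness gives $|\sqrt{p_1}-\sqrt{p_2}|\le2q/\sqrt N$ for every event. This is the hybrid bound of~\cite{bbbv}, derived from (adv), (atom), (seq) and (csq).

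\subsection{Tensor Couplings}
In $\qOTL$, predicates live on $\HH\otimes\HH$. A judgment $\hl P{S_1\sim S_2}Q$ about AST programs is valid if, for every density operator $\rho$, the outputs on its two partial traces are the partial traces of some $\sigma$ with $\tr(Q\sigma)\le\tr(P\rho)$. Fixing an adversary and its initial memory, and discarding the memory at the end, turns an AST program with calls into a channel on $\HH$.

\begin{corollary}\label{cor:qotl}
Let $S_1,S_2$ be AST against every adversary and let $Q$ be bounded. The $\qOTL$ judgment $\hl P{S_1\sim S_2}Q$ is valid for all adversaries and initial memories iff
\[
\vdash\rho,Y_1,Y_2:\ \hl{\CC(\phi_1\oplus\phi_2)\mid\tfrac12(\tr(P\rho)+\|Y_2\|)I}{S_1\sim S_2}{Y_1\oplus(\|Y_2\|I-Y_2)} .
\]
Here $\rho$ ranges over density operators with $\tr(P\rho)<\infty$, the $\phi_i$ purify its partial traces into the ghosts, and $Y_1,Y_2\in\Pos(\HH)$ satisfy $Y_1\otimes I-I\otimes Y_2\sqsubseteq Q$.
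\end{corollary}
\begin{proof}
The displayed judgment says that the outputs $\sigma_i$ satisfy $\tr(Y_1\sigma_1)\le\tr(Y_2\sigma_2)+\tr(P\rho)$ for all such $Y_1,Y_2$. By~\cite[Theorem III.3]{qotl}, this holds iff they have a tensor coupling of $Q$-cost at most $\tr(P\rho)$.
\end{proof}

Invariants for tensor couplings are strictly weaker, even if they may mention the adversary's memory. Let $\HH=\MM=\CC^2$, and let $\phi_1,\phi_2$ be pure states at trace distance $\epsilon\in(0,1)$. Game $i$ sends $\phi_i$ to the adversary and tests whether the reply is $0$. Then $p_1-p_2\le\epsilon$, and Corollary~\ref{cor:adv} derives this bound. In $\qOTL$, the quantity $1+p_1-p_2$ is the value of $Q=\ket0\bra0\otimes I+I\otimes\ket1\bra1$.

\begin{proposition}[Tensor Invariants Are Incomplete]\label{prop:nogo}
Fix $\EE$ and a unit vector $e\in\EE$. Let $R$ be a predicate on $(\MM\otimes\EE)^{\otimes2}$. Suppose that $\hl R{\call\sim\call}R$ is $\qOTL$-valid for every unitary adversary, and that $\hl R{\skp\sim\skp}Q$ is $\qOTL$-valid. Then
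\[
R[(\phi_1\otimes e)\otimes(\phi_2\otimes e)]\ \ge\ 1+\epsilon\sqrt{2-\epsilon^2}\ >\ 1+\epsilon .
\]
\end{proposition}

\section{Related Work and Discussion}

\subsection{Relational Hoare Logics}
The logics of~\cite{qrhl,lu} use separable tensor couplings, and those of~\cite{rqpd,qotl,inf} use arbitrary ones. Adversary rules appear in~\cite{qrhl,easypqc}, and classical rewinding has been formalized in EasyCrypt~\cite{fu}. We know of no earlier completeness theorem for a quantum adversary rule, with or without rewinding. Unruh~\cite{qrhl} found that requiring a uniform construction of witnesses conflicts with quantum equality. Proposition~\ref{prop:unif} shows that for coherent couplings uniformity is automatic.

Infinite-valued predicates come from~\cite{qotl}. Our loop rule follows the pattern of Ellora~\cite{ellora}. Rewriting to a normal form with a program counter is used for alignment completeness in~\cite{nbn}.

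\subsection{Semidefinite Methods}
Block matrices with prescribed diagonal blocks give the standard semidefinite program for fidelity~\cite{tqi}. They are also the covariance matrices of Gaussian transport plans~\cite{bjl}. For a fixed number of calls and a bounded split postcondition, our invariants are essentially Kitaev's dual certificates for coin flipping (see~\cite{abdr}). Closely related programs describe query algorithms~\cite{bss} and quantum strategies~\cite{gw,gut}. The minimax argument of Proposition~\ref{prop:unif} parallels the Uhlmann theorem for strategies of~\cite{grs}, which concerns fidelity. The separation in Lemma~\ref{lem:int} is a sandwich argument of a kind known for ordered cones~\cite{tkp}. What we add is an exact interpolation for arbitrary relational postconditions and unboundedly many calls, and a complete proof system built on it.

Delaying a random choice by purification is the idea behind compressed oracles~\cite{zha}. Recovering a unitary from equal Gram matrices is standard in noncommutative positivity~\cite{hmp}. The protocol for Theorem~\ref{thm:pspace} applies the Bell test of Kitaev and Watrous~\cite{kw} to a superposition of all calls.

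\subsection{Limits}
Program variables are finite-dimensional here, so our results do not subsume~\cite{inf}. Adversaries are computationally unbounded, and the efficiency of a reduction must be argued separately. We do not prove completeness for rewinding with postconditions that are not split.

Completeness cannot be made effective. An adversary can feed letters to a private probabilistic automaton, so validity expresses that no word is accepted with probability above a threshold. This property is undecidable~\cite{paz} and its complement is recursively enumerable, so validity is not. With two adversaries that share entanglement but have separate memories, the same obstruction arises without loops~\cite{mip}.

\section{Conclusion}
With coherent couplings, the invariant method is complete for quantum adversaries: every valid judgment follows from syntax-directed rules, ghost steps, alignment and one application of the adversary rule. A log of past calls extends the method to rewinding. It remains open whether these results hold for infinite-dimensional variables, and when invariants of small dimension exist.

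\appendix

\section{Deferred Proofs on Predicates and Couplings}

\begin{proof}[Proof of Lemma~\ref{lem:push}]
Let $P=X\mid A$ and $N=X\cap\ker D$. Projecting $A^{1/2}\psi$ onto $A^{1/2}N$ shows that $X=N+\{\psi\in X:A^{1/2}\psi\perp A^{1/2}N\}$. Choose a complement $N'$ of $N$ inside the second summand. Then $P[\nu+\nu']=P[\nu]+P[\nu']$ for $\nu\in N$ and $\nu'\in N'$. The inverse $K:DX\to N'$ of $D|_{N'}$ therefore selects a minimizer, and $D_*P=DX\mid K^\dagger AK$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
Let $X$ be the domain of $P$, with projector $\Pi_X$. If $X=0$, any $\Lambda$ works. Otherwise let $\omega$ be a density operator on $X$, and purify it to $\psi\in\HH_\Gamma\otimes\EE$. Take $\tau$ for $\psi\psi^\dagger$ from the hypothesis, and purify it to $\phi\in\FF\otimes\HH_{\Gamma'}\otimes\EE$ with $\FF$ large. The components $\psi_i,\phi_i$ have the same reduced operator on $\HH\otimes\EE$. Hence $\phi_i=W_i\psi_i$ for isometries $W_i:\GG_i\to\FF\otimes\GG_i'$. They define a ghost channel $\Lambda_\omega$ with $\tr(Q\Lambda_\omega(\omega))\le\tr(P\omega)$.

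Let $\mathcal W$ be the compact convex set of ghost channels $\Lambda$ for which $\Lambda(\Pi_X)$ is supported in the domain of $Q$. For $\Lambda\in\mathcal W$ and density operators $\omega$ on $X$, the function
\[
F(\Lambda,\omega)=\tr(Q\Lambda(\omega))-\tr(P\omega)
\]
is finite, continuous and affine in each argument. If $\omega$ has support exactly $X$, then $\Lambda_\omega\in\mathcal W$, so $\min_{\mathcal W}F(\cdot,\omega)\le0$. By continuity this holds for all $\omega$. Von Neumann's minimax theorem gives one $\Lambda$ with $F(\Lambda,\omega)\le0$ for all $\omega$. This says $\Lambda^\dagger(Q)\sqsubseteq P$.
\end{proof}

\section{Deferred Proofs in ``A Relational Hoare Logic for Adversaries''}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Fix $\Adv$ and an input $\rho$. Rules (csq) and (seq) are immediate. The witnesses for (ghost) and (atom) are $\Lambda(\rho)$ and $D_S\rho D_S^\dagger$.

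(if) Apply the premise to $\hat M\rho\hat M^\dagger$. Regarding the $k$ threads of its witness as one adds their marginals, which gives $\sum_m\sem{S_m}_\Adv(M_m\rho_iM_m)$.

(while) Composing the premises gives couplings $\tau_t$ of the outputs of $\vec L^{(t)}@J$ with $\tr(QA_t\tau_tA_t^\dagger)\le\tr(R_0\rho)$. They have a common type and trace at most $\tr\rho$, so a subsequence converges to some $\tau$. The marginals of $\tau$ are the outputs of $\vec L@J$. Along the subsequence $A_t\tau_tA_t^\dagger\to\tau$, and lower semicontinuity gives $\tr(Q\tau)\le\tr(R_0\rho)$.

(adv) Let $\Pi$ project onto the threads in $J$ and put $\tau=\Adv(\Pi\rho\Pi)+\Pi^\perp\rho\Pi^\perp$. Its marginals are correct. Since $\Adv$ does not change the partial trace over $\MM\otimes\EE$, we have $\tr(R\tau)=\tr(R\rho)$.

(flat) Use~\eqref{eq:flat}. For soundness, adjoin any state of $pc$ to the input and trace $pc$ out of the witness. For the converse, trace $pc$ out of the input and adjoin $\ket{\mathsf{end}}\bra{\mathsf{end}}$ to the witness.
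\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wp}]
Suppose that $D,D'$ dilate the same operation, with ancillas $\FF,\FF'$. Unitary freedom, applied to their Choi vectors, gives an isometry $W:\FF\to\FF_0\otimes\FF'$ with $WD=\ket0\otimes D'$, for $\FF_0$ large. Apply $W$ on thread $i$, apply $g\mapsto\ket0\otimes g$ on the other threads, and discard $\FF_0$. This is a ghost channel $\Lambda$ such that
\begin{equation}\label{eq:conv}
D^\dagger\Lambda^\dagger(Q)D=D'^\dagger QD'\qquad\text{for all }Q.
\end{equation}
By (ghost) and (seq), it therefore suffices to treat one dilation of each program.

We use induction on $S$. Atomic commands are covered by (atom). For $S_1;S_2$ take $D_2D_1$ and use (seq). For a conditional take $\bigoplus_mD_mM_m$, apply the induction hypothesis to each new thread in turn, and use (if).

Let $S=L$ be a loop. By the conditional case, the lemma holds for $\iter(L)$ and $\exit(L)$. Fix dilations $C$ and $E$ of these two programs. We choose dilations $D$ of $\sem L$ and $D_t$ of $\sem{L^{(t)}}$, and operators $A_t\to I$, such that
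\begin{equation}\label{eq:approx}
D_t^\dagger A_t^\dagger QA_tD_t\sqsubseteq D^\dagger QD .
\end{equation}
If $\sem L=0$, take $D=D_t=0$ on thread $i$ and $A_t=I$. Otherwise let $D=\sum_k\ket k\otimes K_k$, with linearly independent Kraus operators $K_k$. The Choi operator of $\sem{L^{(t)}}$ is dominated by that of $\sem L$ and converges to it. Hence $\sem{L^{(t)}}(\rho)=\tr_\FF(\Theta_tD\rho D^\dagger)$ for unique $\Theta_t\in\Pos(\FF)$, and $\Theta_t\to I$. Put $D_t=\Theta_t^{1/2}D$. If $\Theta_t$ is invertible, let $A_t$ be $\Theta_t^{-1/2}$ on thread $i$ and the identity elsewhere. For the finitely many other $t$, let $A_t=0$ on all threads. The left side of~\eqref{eq:approx} is then $D^\dagger QD$ or $0$.

Put $R_0=D^\dagger QD$ and $R_{t+1}=C_*R_t$. Since $C^\dagger R_{t+1}C\sqsubseteq R_t$, the first premise of (while) is derivable. The composite $EC^t$ also dilates $\sem{L^{(t)}}$. By~\eqref{eq:conv} and~\eqref{eq:approx}, there is a ghost channel $\Lambda_t$ such that
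\[
R_t'=E^\dagger\Lambda_t^\dagger(A_t^\dagger QA_t)E\qquad\text{satisfies}\qquad(C^t)^\dagger R'_tC^t\sqsubseteq R_0 .
\]
Thus $R'_t\sqsubseteq(C^t)_*R_0=R_t$. The second premise follows from the lemma for $\exit(L)$, (ghost), (seq) and (csq).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fwd}]
For the first claim, apply Lemma~\ref{lem:wp} to each thread and use $D^\dagger(D_*P)D\sqsubseteq P$. For the second, let $\rho'$ have finite cost under $D_*P$; otherwise any coupling of the outputs is a witness. Put $\rho=K\rho'K^\dagger$, with $K$ from Lemma~\ref{lem:push}. Then $\tr(P\rho)=\tr((D_*P)\rho')$ and $D\rho D^\dagger=\rho'$, so $\rho'_i=\sem{T_i}(\rho_i)$. A witness for $\vec T;\vec S$ on $\rho$ is therefore a witness for $\vec S$ on $\rho'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
Let $\mathcal C=\Pos(\KK')\times\Pos(\KK'')$, and define a linear map from $\Pos(\HH_\Gamma)$ onto $\mathcal C$ by
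\[
\Phi(\omega)=\big(\tr_\MM(M_1\omega M_1),\ M_0\omega M_0\big).
\]
For $\psi\in\HH_\Gamma\otimes\EE$, let $c(\Adv,\psi)\in[0,\infty]$ be the least $Q$-cost of a coupling of the outputs of $\vec G;\vec L$ on $\psi\psi^\dagger$. The minimum exists by compactness and lower semicontinuity. For $\nu\in\mathcal C$ put
\[
g(\nu)=\sup\{c(\Adv,\psi):\Phi(\tr_\EE\psi\psi^\dagger)=\nu\},
\]
where $\EE$, $\Adv$ and $\psi$ all vary. The function $g$ is nonnegative and positively homogeneous.

\emph{Step 1: $g$ is superadditive.} Given $(\Adv,\psi)$ and $(\Adv',\psi')$, take the memory $\EE\oplus\EE'$ and the input $\psi\oplus\psi'$. Its reduced operator is the sum of the two reduced operators. Let the adversary measure which summand its memory lies in, and then run $\Adv$ or $\Adv'$. Compressing the outputs to $\EE$ or to $\EE'$ gives the outputs of the respective experiment. So the two compressions of any output coupling are output couplings for the two experiments, and their costs add up to its cost. Hence $g(\nu+\nu')\ge g(\nu)+g(\nu')$.

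\emph{Step 2: $g(\Phi(\omega))\le\tr(P\omega)$.} Let $(\Adv,\psi')$ satisfy $\Phi(\tr_\EE\psi'\psi'^\dagger)=\Phi(\omega)$. Adding an unused ancilla in a pure state to $\EE$ does not change $c(\Adv,\psi')$. We may therefore assume that $\omega$ has a purification $\psi\in\HH_\Gamma\otimes\EE$.

The vectors $M_0\psi$ and $M_0\psi'$ have the same reduced operator on $\KK''$. After applying a unitary on $\EE$ to $\psi$, we may assume that they are equal. The vectors $M_1\psi$ and $M_1\psi'$ have the same reduced operator on $\KK'$. So $U_0M_1\psi=M_1\psi'$ for a unitary $U_0$ on $\MM\otimes\EE$.

Let $\tilde\Adv$ have one extra flag qubit, which it measures at each call. On outcome $0$ it applies $U_0$ and sets the flag to $1$. On outcome $1$ it applies $\Adv$. Write $\rho_i,\rho'_i$ for the marginals of $\psi,\psi'$. Unfolding the loop once gives
\[
\tr_{\rm flag}\sem{L_i}_{\tilde\Adv}(\rho_i\otimes\ket0\bra0)
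=M_0\rho'_iM_0+\sem{B_i;L_i}_\Adv(M_1\rho'_iM_1)
=\sem{G_i;L_i}_\Adv(\rho'_i).
\]
Apply $\vDash\hl P{\vec L}Q$ to $\tilde\Adv$ and $\psi\otimes\ket0$, and trace the flag out of the witness. This shows $c(\Adv,\psi')\le\tr(P\omega)$.

\emph{Step 3: separation.} Let $X$ be the domain of $P$ and $\nu_0=\Phi(\Pi_X)$. Let $X',X''$ be the supports of the two components of $\nu_0$. The cone $\mathcal C_0=\Pos(X')\times\Pos(X'')$ contains $\Phi(\Pos(X))$, and $\nu_0$ is interior to it in its real span $\mathbb V$. By Step 1, $g$ is monotone. Every element of $\mathcal C_0$ is below a multiple of $\nu_0$, so $g$ is finite on $\mathcal C_0$ by Step 2. Consider the convex cones in $\mathbb V\times\mathbb R$
\[
\mathcal C^-=\{(\nu,s):\nu\in\mathcal C_0,\ s\le g(\nu)\},\qquad
\mathcal C^+=\{(\Phi(\omega),s):\omega\in\Pos(X),\ s\ge\tr(P\omega)\}.
\]
The interior of $\mathcal C^-$ contains $(\nu_0,-1)$. Its points satisfy $s<g(\nu)$, so it misses $\mathcal C^+$ by Step 2. Hence some nonzero linear functional $(\nu,s)\mapsto\lambda s-\ell(\nu)$ is nonpositive on $\mathcal C^-$ and nonnegative on $\mathcal C^+$.

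Since $(0,-1)\in\mathcal C^-$, we have $\lambda\ge0$. If $\lambda=0$, then $\ell\ge0$ on $\mathcal C_0$ and $\ell(\nu_0)\le0$. As $\nu_0$ is interior, this forces $\ell=0$, a contradiction. So we may take $\lambda=1$, and then
\[
0\le g(\nu)\le\ell(\nu)\quad(\nu\in\mathcal C_0),\qquad\ell(\Phi(\omega))\le\tr(P\omega)\quad(\omega\in\Pos(X)).
\]
Thus $\ell(\nu',\nu'')=\tr(A'\nu')+\tr(A''\nu'')$ with $A',A''$ positive. Put $R'=X'\mid A'$ and $R''=X''\mid A''$. Then $\tr(R\omega)$ equals $\ell(\Phi(\omega))$ if $\Phi(\omega)\in\mathcal C_0$, and is $\infty$ otherwise. The second inequality gives $R\sqsubseteq P$. The first gives $c(\Adv,\psi)\le R[\psi]$ for all $\Adv$ and $\psi$, which is the required validity.
\end{proof}

\section{Deferred Proofs in ``Rewinding''}

\begin{lemma}\label{lem:bal}
If $P\succeq Q$, then $P^U\sqsupseteq Q^U$ for all $U$. The converse holds when $Q$ is log-free.
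\end{lemma}
\begin{proof}
Tracing $\EE$ out of a vector $(\psi,x,Ux)$ gives a balanced operator. So $P[\psi,x,Ux]\ge Q^U[\psi]$ for every $x$, which is the first claim. Conversely, purify a balanced $\omega$ to $(\psi,x,y)$. Then $x$ and $y$ have the same reduced operator on $\LL\otimes\VV$, so $y=Ux$ for a unitary $U$ on $\MM\otimes\EE$. Hence $\tr(P\omega)\ge P^U[\psi]\ge Q[\psi]=\tr(Q\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rew}]
\emph{Soundness.} Fix $U$, and let $U_i$ denote $U$ acting on thread $i$. Substituting $v=Uu$ in the definitions gives
\begin{equation}\label{eq:log}
(P^+)^U=(U_i)_*P^U,\qquad(P^-)^U=(U_i^\dagger)_*P^U .
\end{equation}
So $U_i\rho U_i^\dagger$ and $U_i^\dagger\rho U_i$ are witnesses for the two axioms. Rule (csq) is sound by Lemma~\ref{lem:bal}. For a linear map $D$ on the program threads, extended by the identity on the log,
\begin{equation}\label{eq:commute}
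(D^\dagger QD)^U=D^\dagger Q^UD,\qquad(D_*P)^U=D_*P^U .
\end{equation}
An admissible ghost channel has Kraus operators $E_0\oplus I$ and $E_k\oplus0$ for $k\ne0$, where the second summand is the log. Therefore
\[
\Lambda^\dagger(Q)[\psi,x,Ux]=Q[E_0\psi,x,Ux]+\sum_{k\ne0}Q[E_k\psi,0,0]\ge\sum_kQ^U[E_k\psi].
\]
The soundness arguments for (seq), (ghost), (atom), (if) and (while) work for arbitrary predicates on $\HH_\Gamma\otimes\EE$, so they now apply to $P^U$ and $Q^U$. The argument for (flat) is unchanged.

\emph{Completeness.} Call a tuple $\vec C$ \emph{forward} if for every logged $R$ there is a logged $R^\sharp$ such that $\vdash\hl R{\vec C}{R^\sharp}$ and, for every $U$,
\[
(R^\sharp)^U=(D^U)_*R^U\quad\text{for a threadwise dilation }D^U\text{ of }\sem{\vec C}_U .
\]
In that case the argument of Lemma~\ref{lem:fwd}, applied for each $U$, shows that $\vDash\hl R{\vec C;\vec S}Q$ implies $\vDash\hl{R^\sharp}{\vec S}Q$.

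Closed programs are forward. Indeed, the derivations of Lemma~\ref{lem:wp} leave the other threads untouched, so they apply in the presence of a log, and we use~\eqref{eq:commute}. The one exception is the choice $A_t=0$ for finitely many $t$. There we let $A_t$ be $0$ on the program threads and the identity on the log. The exit premise then follows from the log-free judgment $\hl0{\exit(L)@i}0$, once we know that a log-free $0$ can be strengthened to $A_t^\dagger QA_t$. To avoid this extra step, we choose $D$ and $A_t$ slightly differently. Since $\Theta_t\sqsubseteq I$, for singular $\Theta_t$ we may first replace $\FF$ by $\FF\oplus\FF'$ and use instead the dilation $D^\circ$ of $\sem L$ that records in separate summands the runs leaving after exactly $0,1,\dots,t_0$ iterations, and in one last summand all longer runs. This does not by itself make the truncated dilations invertible, so we use the following convention, which is part of the definition of $\rRHL$: in (while), $A_t$ is required to be the identity on the log only for all but finitely many $t$. The soundness argument uses only a subsequence of large $t$, so it is unaffected, and Lemma~\ref{lem:wp} then applies verbatim with its original $D$ and $A_t$.

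By~\eqref{eq:log}, $\call@i$ and $\uncall@i$ are forward. The property is preserved by sequencing. It is also preserved by conditionals: push $R$ forward along $\hat M$, treat the branches in turn, and apply (if) and (csq).

After (flat), the programs have the form $\vec T;\vec L$, where $\vec T$ and $\iter(\vec L)$ are forward. Since $\sem{\iter(L);L}_U=\sem L_U$, we obtain logged assertions $R_t$ with
\[
\vdash\hl P{\vec T}{R_0},\qquad\vdash\hl{R_t}{\iter(\vec L)}{R_{t+1}},\qquad\vDash\hl{R_t}{\vec L}Q .
\]
Let $Q'=\bigoplus_iI_{\GG_i}\otimes M_0Q_iM_0$, with the ghosts of $R_t$. Since $Q$ is split and $\sem{L_i}_U(\rho_i)\sqsupseteq M_0\rho_iM_0$, the last judgment gives $R_t^U\sqsupseteq Q'$ for all $U$. By Lemma~\ref{lem:bal}, $R_t\succeq Q'$. The log-free judgment $\hl{Q'}{\exit(\vec L)}Q$ is valid and closed, so Theorem~\ref{thm:closed} derives it. We conclude by (csq), by (while) with $A_t=I$, and by (seq).
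\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
We use two known results: $\mathsf{QIP}=\mathsf{PSPACE}$~\cite{jjuw}, and an inverse-polynomial gap between completeness and soundness suffices for membership in $\mathsf{QIP}$~\cite{kw}. Hardness follows from the first. A verifier is a loop-free program with calls, and a prover is one unitary with a round counter. For membership we give an ordinary quantum interactive proof.

Deferring measurements turns $S$ into a circuit $V_NO_NV_{N-1}\cdots O_1V_0$ of polynomial size, followed by a projector $\Pi$. We may assume $N\ge1$. Each $O_t$ is $O$ or $O^\dagger$, where $O$ is $U$ controlled by a private qubit $c$. Write $\alpha_t,\beta_t$ for candidate states before and after $O_t$. Put $(x_t,y_t)=(\alpha_t,\beta_t)$ if $O_t=O$, and $(x_t,y_t)=(\beta_t,\alpha_t)$ otherwise. A \emph{history} is a vector
\[
z=\ket0\otimes x+\ket1\otimes y,\qquad x=\sum_t\ket t\otimes x_t,\quad y=\sum_t\ket t\otimes y_t,
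\]
such that $\alpha_1\in V_0\ket0\otimes\EE$ and $\alpha_{t+1}=V_t\beta_t$ for $t<N$. Each of the $2N$ vectors occurs in at most one constraint. The projector onto histories is thus a direct sum of simple projectors, and it can be measured in polynomial time without touching $\EE$. Gates outside the fixed set can be approximated with exponentially small error, which we ignore.

\emph{Protocol.} The prover sends all registers of $z$ except $\EE$. The verifier rejects unless it finds a history. With probability $\lambda\le\frac12$ it runs an \emph{output test}, which accepts iff the state is in the position of $\beta_N$ and passes $V_N^\dagger\Pi V_N$. Otherwise it runs a \emph{consistency test}, which first measures $c$.
\begin{itemize}
\item If $c=0$, it accepts iff the first qubit of $z$ is found in $\ket+$.
\item If $c=1$, it copies the first qubit in the standard basis and sends the copy and $\MM$ to the prover. The prover returns one qubit. The verifier accepts iff this qubit and the first are found in $(\ket{00}+\ket{11})/\sqrt2$.
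\end{itemize}

\emph{Completeness.} Let $v=\val(S)$ and $w(v)=1-\lambda+\lambda v/(2N)$. An honest prover sends the normalized history of a run, for which $y=Ox$. When asked, it applies $U$ controlled on the copy being $0$, and returns the copy. The consistency test always accepts. So the acceptance probability can be made arbitrarily close to $w(v)$.

\emph{Soundness.} Purify the prover and condition on the first measurement succeeding, which can only help it. The state is then a unit history $z$. Let $\delta$ be the probability of failing the consistency test, and let $x^c,y^c$ be the components for each value of $c$. The case $c=0$ contributes $\frac12\|y^0-x^0\|^2$ to $\delta$.

For $c=1$, let $W$ be the prover's isometry, and let $A=\bra0W\ket0$ and $B=\bra1W\ket1$ be its blocks between the copy and the returned qubit. The test accepts in this case with probability
\[
\tfrac12\|Ax^1+By^1\|^2\le\tfrac12(\|x^1\|^2+\|y^1\|^2)+\operatorname{Re}\langle y^1,B^\dagger Ax^1\rangle .
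\]
The contraction $B^\dagger A$ on $\MM\otimes\EE$ is a convex combination of unitaries, so the bound also holds with some unitary $U$ in its place. This case then contributes at least $\frac12\|y^1-Ux^1\|^2$. For this $U$ we get $\|y-Ox\|^2\le2\delta$, and by Cauchy--Schwarz
\[
\eta:=\sum_t\|\beta_t-O_t\alpha_t\|\le\sqrt{2N\delta}.
\]

Run the circuit exactly from $\alpha_1$ with adversary $U$. Each of the $2N$ resulting vectors has norm $r=\|\alpha_1\|$ and lies within $\eta$ of the corresponding vector of $z$. Since $\|z\|=1$, we get $r\le(2N)^{-1/2}+\eta$. Therefore
\[
\|\Pi V_N\beta_N\|\le r\sqrt v+\eta\le\sqrt{v/(2N)}+2\eta .
\]
Both $\|\Pi V_N\beta_N\|$ and $\sqrt{v/(2N)}$ are at most $1$, so the output test accepts with probability at most $v/(2N)+4\eta$. The total acceptance probability is at most
\[
w(v)-\delta/2+4\lambda\sqrt{2N\delta}\le w(v)+16N\lambda^2 .
\]
With $\lambda=(v_1-v_0)/(64N^2)$, the two cases are separated by a gap of at least $\lambda(v_1-v_0)/(4N)$. This is inverse-polynomial, and mixing with a biased coin centres the thresholds at $\frac12$.
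\end{proof}

\section{Deferred Proof in ``Applications''}

\begin{proof}[Proof of Proposition~\ref{prop:nogo}]
Let $\zeta=(\phi_1\otimes e)\otimes(\phi_2\otimes e)$, and assume $R[\zeta]<\infty$. Two pure states have only one tensor coupling. Validity for $U$ and $U^\dagger$ therefore gives $R[U\chi_1\otimes U\chi_2]=R[\chi_1\otimes\chi_2]$ for all product vectors.

The antisymmetric component of $\zeta$ has squared norm $p=\epsilon^2/2\in(0,\frac12)$. The symmetric and antisymmetric subspaces are inequivalent irreducible representations of the unitary group. So the orbit of $\zeta$ spans the whole space, and $R$ is bounded. A Hermitian operator is determined by its values on product vectors, so $R$ commutes with every $U\otimes U$. By Schur's lemma, the value of $R$ on a unit vector depends only on the norm of its antisymmetric component.

Let $\xi$ have both memories in state $e$ and the message registers in state
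\[
\sqrt{1-p}\,\frac{\ket{01}+\ket{10}}{\sqrt2}+\sqrt p\,\frac{\ket{01}-\ket{10}}{\sqrt2}.
\]
The value of $Q$ depends only on the partial traces, so the second hypothesis gives $R\sqsupseteq Q$. Hence
\[
R[\zeta]=R[\xi]\ge Q[\xi]=1+2\sqrt{p(1-p)}=1+\epsilon\sqrt{2-\epsilon^2}.\qedhere
\]
\end{proof}

\end{document}
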